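\documentclass[aps,prl,onecolumn,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact Third-Order Landau Parameters of Dilute Fermi Gases:
Implications for Trapped Atoms and Itinerant Magnetism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the Landau parameters of a three-dimensional, $N$-component
Fermi gas exactly through third order in the gas parameter $k_Fa$, one order
beyond the classic analytical results. Every Legendre harmonic reduces to five
constants, and we give the harmonics $l=0,1$ explicitly, together with their
position dependence in a trap. This provides (i) closed forms for the third-order
effective mass, spin susceptibility and ground-state energy, previously known
only numerically, and (ii) a controlled reference for tests of ferromagnetism
against localization. For two components and zero range, the third-order
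enhancement of the spin susceptibility comes from the effective mass, while the
third-order term of $F_0^a$ opposes it.
\end{abstract}

\maketitle

At low temperatures, the response of a normal Fermi system is fixed by its
Landau parameters $F_l^{s,a}$ \cite{BaymPethick}. In liquid $^3$He, metals and
nuclei these numbers are usually taken from experiment. In a dilute atomic gas
they can be predicted from two-body scattering data alone, and experiments have
begun to test Landau's theory in this way \cite{Huang}. Chien and Levin
\cite{ChienLevin} showed how position-dependent Landau parameters can be read off
the density profiles of a trapped gas within the local density approximation
(LDA). They computed them in Hartree-Fock theory, which is exact to first order in
the scattering length $a$. Our aim here is to obtain them exactly through
third order.

Such accuracy matters for the repulsive gas. It has been debated whether strong
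repulsion leads toward ferromagnetism \cite{Jo} or toward a nonmagnetic, nearly
localized state \cite{Zhai}, in parallel with an older debate on $^3$He
\cite{LevinValls,Vollhardt}. Reference~\cite{ChienLevin} proposed to distinguish
the two by asking whether the spin susceptibility grows through $F_0^a\to-1$ or
through the effective mass $m^*$. The mass is unrenormalized at first order, so
third order supplies the first correction to its leading behavior.

The second-order Landau parameters go back to Abrikosov and Khalatnikov
\cite{AK} and Galitskii \cite{Galitskii}. Extensions to several components
\cite{Yip,Multi} and a recent Hamiltonian treatment \cite{Taillat} remain at that
order. At third order the available results are numerical. The energy was
computed long ago \cite{DM,AE}, most accurately by Kaiser
\cite{Kaiser11,Kaiser17}, and has been carried numerically to fourth order
\cite{WDS}. Platter, Hammer and Mei{\ss}ner \cite{Platter} estimated the
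third-order mass to two digits from a Monte Carlo self-energy, and Kaiser
\cite{Kaiser13} reduced that self-energy to double integrals. The dependence of the
energy on population imbalance has also been integrated numerically
\cite{Kaiser17,Chankowski,Pera}. Closed forms for ring diagrams are known in two
dimensions \cite{Kaiser2D}. In three dimensions we know of no closed form for these
third-order quantities, and of no third-order result for $F_1^a$ or the higher
harmonics.

We show that they can all be found analytically. \textit{For a contact
interaction, any $N$ and any $l$, the coefficient of $(2k_Fa/\pi)^3$ in
$F_l^{s,a}$ is a rational linear combination of $1$, $\ln2$, $\pi^2$, $\zeta(3)$
and}
\begin{equation}\label{Theta}
\Theta=\int_0^{\pi/2}\!d\theta\;\mathrm{artanh}(\sin\theta)\,
\mathrm{artanh}(\cos\theta)
=\sum_{k=1}^\infty\frac{(-1)^{k-1}}{k^2}\sum_{j=0}^{k-1}\frac{(-1)^j}{2j+1}
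=0.9091913\ldots
\end{equation}
The series follows by substituting $x=\tan(\theta/2)$, which gives
$\Theta=-4\int_0^1dx\,\ln x\;\mathrm{artanh}\,x/(1+x^2)$, and expanding in $x$.
Throughout, ``exact'' refers to the coefficients of the low-density expansion. We
make no claim about its convergence.

We first relate the Landau parameters to measurable quantities. Consider $N$
equally populated components with a common scattering length, and set
$\hbar=m=k_F=1$ where no confusion can arise. The density of states per component
is $\nu=1/2\pi^2$, the coupling is $U=4\pi a$, and we write
\begin{equation}
\lambda=\nu U=2k_Fa/\pi,\qquad L=\ln 2 .
\end{equation}
Let $f_{\rm same}(\theta)$ and $f_{\rm diff}(\theta)$ be the interactions of
quasiparticles in the same and in different components, where $\theta$ is the
angle between their momenta $\mathbf p,\mathbf p'$ on the Fermi surface. Define
$\phi^s=\nu[f_{\rm same}+(N-1)f_{\rm diff}]$ and
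$\phi^a=\nu[f_{\rm same}-f_{\rm diff}]$. For any function $X(\theta)$, its
harmonics are
\begin{equation}\label{harm}
X_l=\int_0^1 2t\,P_l(1-2t^2)\,X\,dt,\qquad t=\sin(\theta/2).
\end{equation}
Then \cite{BaymPethick,Yip}
\begin{equation}\label{Landau}
F_l^{s,a}=(2l+1)\frac{m^*}{m}\phi_l^{s,a},\qquad
\frac{m}{m^*}=1-\phi_1^s,\qquad
\frac{(dn/d\mu)_0}{dn/d\mu}=1+\phi_0^s-\phi_1^s,\qquad
\frac{\chi_{s0}}{\chi_s}=1+\phi_0^a-\phi_1^s .
\end{equation}
Here $(dn/d\mu)_0$ and $\chi_{s0}$ refer to the ideal gas at the same density. The
quantities $m^*$, $dn/d\mu$ and $\chi_s$ are those extracted from trap profiles in
Ref.~\cite{ChienLevin}.

We turn now to the microscopic theory. Hartree shifts are independent of momentum
and cancel from all energy denominators, whatever the occupation numbers. Beyond the
mean field there remain one second-order diagram and, at third order, the ladder
and ring diagrams \cite{HF}. Let $k=(\mathbf k,\omega)$,
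$\int_k=\int d^3k\,d\omega/(2\pi)^4$, and let $G_\alpha(k)$ be the free propagator of
component $\alpha$, equal in equilibrium to
$G(k)=[i\omega-(\mathbf k^2-1)/2]^{-1}$. In terms of the bubbles
$B_{\alpha\beta}(q)=\int_kG_\alpha(k)G_\beta(q-k)$ and
$\Pi_{\alpha\beta}(q)=-\int_kG_\alpha(k)G_\beta(k+q)$, the interaction energy density is
\begin{equation}\label{E}
\mathcal E=\sum_{\alpha<\beta}\Big\{Un_\alpha n_\beta
+\int_q\Big[-\frac{U^2}{2}B_{\alpha\beta}^2
+\frac{U^3}{3}\big(B_{\alpha\beta}^3-\Pi_{\alpha\beta}^3\big)\Big]\Big\}
+U^3\!\!\sum_{\alpha<\beta<\gamma}\int_q
\Pi_{\alpha\alpha}\Pi_{\beta\beta}\Pi_{\gamma\gamma}.
\end{equation}
Frequency integrals are done first. Expressing the bare coupling through $a$ removes
the divergent vacuum constant from $B$, and this subtraction is understood.

The Landau function is the second variation of $\mathcal E$ with respect to the
occupations. Filling a state on the Fermi surface changes its propagator by
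$(i\omega+0)^{-1}-(i\omega-0)^{-1}=2\pi\delta(\omega)$. Thus, as in Rice's treatment of
the electron gas \cite{Rice}, we cut two lines in Eq.~(\ref{E}) and give them the
arguments $p=(\mathbf p,0)$ and $p'=(\mathbf p',0)$. Two cuts in the same bubble leave
powers of the static functions
\begin{equation}
u=\Pi(p-p')/\nu,\qquad c=-B(p+p')/\nu .
\end{equation}
At second order, cuts in different bubbles give $\int_qG(q-p)G(q-p')=-\nu u$. At third
order they give the two-loop functions
\begin{equation}\label{K}
K^c=\frac1{\nu^2}\int_qB(q)\,G(q-p)\,G(q-p'),\qquad
K^\pm=\frac1{\nu^2}\int_q\Pi(q)\,G(p+q)\,G(p'\pm q).
\end{equation}
In units of $\lambda^3$, the three cubic terms of Eq.~(\ref{E}) contribute to
$\nu f_{\rm diff}$, respectively,
\[
c^2+2K^c,\qquad u^2-2K^-,\qquad 2(N-2)(K^++K^-).
\]
To $\nu f_{\rm same}/(N-1)$ they contribute $2K^c$, $-2K^+$ and $-(N-2)u^2$. Hence
\begin{align}
\frac{\phi^s}{N-1}&=\lambda+\lambda^2(2u+c)
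+\lambda^3\big[c^2+4K^c+(N-3)(2K^++2K^--u^2)\big],\label{phis}\\
\phi^a&=-\lambda+\lambda^2\big[(N-2)u-c\big]\nonumber\\
&\quad+\lambda^3\big[2(N-2)K^c-c^2-(N^2-3N+3)u^2-2(2N-3)K^+-2(N-3)K^-\big].
\label{phia}
\end{align}

The remaining task is to evaluate Eq.~(\ref{K}). The essential step is to project
on $P_l$ \textit{before} integrating over $q$. Set $s=|\mathbf q|/2$ and
$z=s-i\omega/|\mathbf q|$. Let $Q_l(z)$ be the Legendre function of the second kind,
cut along $[-1,1]$, and let $g(z)=z+(1-z^2)Q_0(z)$. This function is odd and behaves
as $2/(3z)+O(z^{-3})$ at infinity. The standard one-loop bubbles (see, e.g.,
Refs.~\cite{Kaiser11,Kaiser17}) take the form
\begin{equation}\label{bubbles}
\frac{\Pi}{\nu}=\frac{g(z)+g(\bar z)}{4s},\qquad
-\frac{B}{\nu}=C(s,z)=\frac{g(s+\kappa)+g(s-\kappa)}{2s}-\frac{i\pi\kappa}{2},
\end{equation}
with $\kappa^2=1+s^2-2sz$ and $\mathrm{Im}\,\kappa>0$. The propagators in
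Eq.~(\ref{K}) are
\[
2s\,G(q\pm p)=-\frac{1}{z\pm\hat{\mathbf p}\cdot\hat{\mathbf q}},\qquad
2s\,G(p-q)=-\frac{1}{\bar z-\hat{\mathbf p}\cdot\hat{\mathbf q}} .
\]
We use the addition theorem, Neumann's formula
$Q_l(z)=\frac12\int_{-1}^1P_l(x)dx/(z-x)$, and the measure
$\int_q|\mathbf q|^{-2}(\cdots)=\pi^{-3}\int d^2z\,s\,(\cdots)$. This gives
\begin{equation}\label{Kz}
K_l^+=\frac1{2\pi}\int d^2z\,(g+\bar g)\,Q_l^2,\qquad
K_l^-=\frac{(-1)^l}{2\pi}\int d^2z\,(g+\bar g)\,|Q_l|^2,\qquad
K_l^c=-\frac2\pi\int d^2z\,s\,C\,Q_l^2,
\end{equation}
integrated over $s=\mathrm{Re}\,z>0$. The interchange of integrations is allowed.
The angular average of $2s|G|$ has only logarithmic singularities, and $K_l^\pm$ converge
absolutely at large $z$. In $K^c$ the frequency integral converges absolutely and
vanishes for $s>1$, where all singularities lie on one side of the contour.

Next we reduce Eq.~(\ref{Kz}) to integrals along the cut. For $0<v<1$ put
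\[
A=A(v)=\mathrm{artanh}\,v,\qquad b=\sqrt{1-v^2},\qquad \rho=v+b^2A .
\]
At $z=v+i0$ we have $g=\rho-i\pi b^2/2$ and $Q_l=R_l-i\pi P_l/2$. Here $R_l-P_lA$ is a
polynomial of parity $(-1)^{l-1}$, with $R_0=A$ and $R_1=vA-1=-\rho'/2$. Thus
\begin{equation}
Q_l^2=S_l-i\pi T_l,\qquad S_l=R_l^2-\pi^2P_l^2/4,\qquad T_l=P_lR_l .
\end{equation}
Two identities are needed. Let $X$ and $Y$ be analytic off $[-1,1]$, real on the rest
of the real axis and at most logarithmically singular, with $X=O(z^{-2})$ and $Y=O(1)$ at
infinity. At fixed $s$, write $\bar z=2s-z$ and fold the line $\mathrm{Re}\,z=s$ to the
right, around the real axis. With $x=2s-v$ this yields
\begin{equation}\label{fold}
\int d^2z\,X(z)Y(\bar z)=\int_0^\infty dv\;\mathrm{Im}
\Big[X(v+i0)\int_{-v}^vY(x-i0)\,dx\Big].
\end{equation}
If $X$ is also even, closing the contour in the upper half plane yields
\begin{equation}\label{even}
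\int_1^\infty X(v)\,dv=-\int_0^1\mathrm{Re}\,X(v+i0)\,dv .
\end{equation}

For $K_l^+$ we apply Eq.~(\ref{fold}) to $(X,Y)=(gQ_l^2,1)$ and $(Q_l^2,g)$. The two
terms of $K_l^-$ are equal, and we take $(X,Y)=(gQ_l,Q_l)$. With $v_<=\min(v,1)$, the
inner integral is $i\pi(v_<-v_<^3/3)$ for $Y=g$. For $Y=Q_l$ it is
$i\pi\int_0^{v_<}P_l$ if $l$ is even, and $2\int_0^v\mathrm{Re}\,Q_l$ if $l$ is odd.
Equation~(\ref{even}) then removes the range $v>1$, leaving
\begin{align}
K_l^+&=\int_0^1dv\,\Big[\frac{v^3-1}{3}\,S_l-v\rho\,T_l\Big],\label{Kp}\\
K_l^-&=\begin{cases}
\displaystyle\int_0^1dv\,\Big(\frac{\pi^2}{4}b^2P_l-\rho R_l\Big)\int_v^1P_l(x)\,dx,
& l\ \text{even},\\[3mm]
\displaystyle\int_0^1dv\,\big(\rho P_l+b^2R_l\big)\int_0^vR_l(x)\,dx,
& l\ \text{odd}.
\end{cases}\label{Km}
\end{align}
In particular, $K_0^-=\int_0^1(1-v)(\pi^2b^2/4-\rho A)\,dv$ and
$K_1^-=\int_0^1(\rho/2-v\rho^2)\,dv$.

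The pair channel requires one more integration. Since $CQ_l^2=O(z^{-3/2})$ at fixed
$s$, the same folding gives
\begin{equation}\label{Kcfold}
K_l^c=-\frac4\pi\int_0^1s\,ds\int_s^\infty dv\;\mathrm{Im}\big[C\,Q_l^2\big]_{z=v+i0}.
\end{equation}
From here on $\kappa$ denotes the positive root $\sqrt{1+s^2-2sv}$. The boundary value
of the root in Eq.~(\ref{bubbles}) is $-\kappa+i0$. For $s<v<1$, the addition formula
for artanh gives
\begin{equation}\label{Ccut}
C=1+(v-s)A(v)-\kappa\tau-\frac{i\pi}{2}(v-s),\qquad \tanh\tau=\frac{1-sv}{\kappa}.
\end{equation}
Setting $v=s=\cos(\theta/2)$ here, and $z=t$ in $\Pi$, also gives the static functions
\begin{equation}\label{static}
c=1-tA(t),\qquad u=\rho(t)/(2t).
\end{equation}
For $v>1$, $Q_l$ is real, and $\mathrm{Im}\,C$ equals $-\pi\kappa/2$ for
$s<s_-=v-\sqrt{v^2-1}$ and vanishes otherwise.

We integrate over $s$ at fixed $v$, using
\begin{equation}\label{Phi}
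s\kappa=\partial_s\Phi+\frac{v(1-v^2)}{2\kappa},\qquad
\Phi=\kappa\Big(\Phi_0-\frac{sv}6+\frac{s^2}3\Big),\qquad
\Phi_0=\frac13-\frac{v^2}2 .
\end{equation}
For $v>1$ we have $\int_0^{s_-}ds/\kappa=Q_0(v)$, so that
$\int_0^{s_-}s\kappa\,ds=vg/2-1/3$. This is even, and Eq.~(\ref{even}) applies to its
product with $Q_l^2$. For $v<1$ we integrate by parts, with
$\partial_s\tau=-1/(s\kappa)$, $\tau=A(b)$ at $s=v$, and $\tau\simeq\ln[2/(sb)]$ as
$s\to0$. The logarithms of the lower limit cancel, and
\begin{equation}\label{h}
h(v)\equiv\int_0^vs\,\mathrm{Re}\,C\,ds
=\frac{v^2}2+\frac{v^3}6A(v)-\frac{b^3}3A(b)+\Phi_0\Lambda-\frac{vb^2}2D ,
\qquad \Lambda=\ln\frac{2}{vb},
\end{equation}
where $D=\int_0^v\tau\,ds/\kappa$. The substitution $v-s=b\sinh\psi$ gives
$e^\tau=\cosh\frac{A+\psi}2\big/\sinh\frac{A-\psi}2$, and therefore
\begin{equation}\label{D}
D=2\int_{A/2}^{A}\ln\cosh x\,dx-2\int_0^{A/2}\ln\sinh x\,dx,\qquad
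\frac{dD}{dv}=\frac{\Lambda}{b^2},\qquad D(0)=0 .
\end{equation}
Equation~(\ref{Kcfold}) becomes
\begin{equation}\label{Kc}
K_l^c=\int_0^1dv\,\Big[\Big(\frac{v^3+2}{3}-v\rho\Big)S_l
+\Big(\frac{\pi^2}{2}vb^2+4h\Big)T_l\Big].
\end{equation}

All the integrals now follow from three recursions. The first concerns
$M_n^j=\int_0^1v^nA^j\,dv$. Integrating the derivative of $v^{n-1}b^2A^j$ gives, for
$n,j\ge1$,
\begin{equation}\label{rec1}
(n+1)M_n^j=(n-1)M_{n-2}^j+jM_{n-1}^{j-1},\qquad
M_0^1=L,\quad M_0^2=\frac{\pi^2}{12},\quad M_{-1}^2=\frac78\zeta(3).
\end{equation}
This evaluates Eqs.~(\ref{Kp}) and (\ref{Km}), the harmonics of $u$, $c$, $u^2$ and
$c^2$, and everything in Eq.~(\ref{Kc}) except the last three terms of $h$. The power
$A^3$ occurs only with odd $n$, so it needs no starting value.

The second recursion handles the term $b^3A(b)$. The function $T_l$ equals $P_l^2A$
plus an odd polynomial. The polynomial part reduces to $M_n^1$ when $b$ is taken as the
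integration variable. The rest involves $\Theta_n=\int_0^1b^{n-1}A(v)A(b)\,dv$ with $n$
even. Integrating the derivative of $vb^{n-1}A(v)A(b)$ gives
\begin{equation}\label{rec2}
n\Theta_n=(n-1)\Theta_{n-2}+\int_0^1(b^{n-2}-v^{n-2})A(v)\,dv,\qquad \Theta_0=\Theta .
\end{equation}

The third recursion handles the last two terms of $h$. By Eq.~(\ref{D}) and an integration
by parts, their integral against $T_l$ equals $\int_0^1w_l\Lambda\,dv$, where
\[
w_l=\Phi_0T_l-\frac{Z_l}{b^2},\qquad Z_l(v)=\frac12\int_v^1x(1-x^2)\,T_l(x)\,dx .
\]
Integrating the term $P_l^2A$ in $Z_l$ by parts shows that
\begin{equation}\label{w}
w_l=p_lA+(\text{odd polynomial})-\frac{Z_l(0)}{1+v},\qquad
p_l=\Phi_0P_l^2-\frac1{2b^2}\int_v^1x(1-x^2)P_l^2\,dx ,
\end{equation}
where $p_l$ is an even polynomial and all coefficients are rational. For example,
\[
w_0=\frac{(5-9v^2)A+v}{24}-\frac1{12(1+v)},\qquad
w_1=\frac{(7v^2-10v^4-1)A}{24}+\frac{30v^3-19v}{72}+\frac1{36(1+v)} .
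\]
Odd moments of $\Lambda$ are rational combinations of $1$ and $L$; we need
$\int_0^1v\Lambda\,dv=2\int_0^1v^3\Lambda\,dv=(1+L)/2$. We also have
$\int_0^1\Lambda\,dv/(1+v)=L^2/2+\pi^2/8$. For $J_n=\int_0^1v^nA\Lambda\,dv$ with $n$ even,
integrating the derivative of $v^{n-1}b^2A\Lambda$ gives
\begin{equation}\label{rec3}
(n+1)J_n=(n-1)J_{n-2}+\int_0^1v^{n-1}\Lambda\,dv+2M_n^1-M_{n-2}^1,\qquad
J_0=\frac{L^2}2+2L-\frac{\pi^2}{24}.
\end{equation}

The constant $L^2$ cancels for every $l$. By Eqs.~(\ref{w}) and (\ref{rec3}), twice its
coefficient in $\int_0^1w_l\Lambda\,dv$ is
\[
\int_0^1p_l\,dv-Z_l(0)
=-\frac12\int_0^1\Big[\Big(v\rho-\frac23\Big)P_l^2+vb^2T_l\Big]dv
=\frac1{2\pi}\int_{-1}^1\mathrm{Im}\Big[\Big(zg-\frac23\Big)P_lQ_l\Big]_{z=v+i0}dv .
\]
This is a contour integral around the cut of a function that decays as $z^{-3}$, so it
vanishes. The only constants left by Eqs.~(\ref{rec1}), (\ref{rec2}) and (\ref{rec3}) are
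$1$, $L$, $\pi^2$, $\zeta(3)$ and $\Theta$. The factor $m^*/m$ in Eq.~(\ref{Landau}) adds at
third order only a rational multiple of $7L-1$. This proves the statement made at
Eq.~(\ref{Theta}), and gives any harmonic in finitely many steps.
Table~\ref{tab} lists the intermediate integrals and the results for $l=0,1$.

\begin{table}[tb]
\caption{Upper part: the integrals over $0<v<1$ that enter Eqs.~(\ref{Kp}) and
(\ref{Kc}). Lower part: the harmonics that enter Eqs.~(\ref{phis}) and (\ref{phia}), for
any $N$. Here $L=\ln2$.}
\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{ruledtabular}
\begin{tabular}{lll}
 & $l=0$ & $l=1$\\ \hline
$\int S_l$ & $-\frac{\pi^2}{6}$ & $\frac13-\frac{\pi^2}{18}$\\
$\int v^3S_l$ & $\frac1{12}+\frac{2L}3-\frac{\pi^2}{16}$ & $\frac1{18}+\frac L9-\frac{\pi^2}{24}$\\
$\int v\rho S_l$ & $\frac1{12}-\frac{\pi^2}{18}$ & $\frac1{12}-\frac{\pi^2}{18}$\\
$\int v\rho T_l$ & $\frac1{12}+\frac{2L}3$ & $-\frac5{36}+\frac{2L}9$\\
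$\int vb^2T_l$ & $\frac16$ & $-\frac1{18}$\\
$\int(\frac{v^2}2+\frac{v^3}6A)T_l$ & $\frac7{72}+\frac{5L}{18}$ & $-\frac{31}{540}+\frac{41L}{270}$\\
$\int b^3A(b)T_l$ & $\frac{3\Theta}8+\frac{L-1}{12}$ & $\frac\Theta{16}-\frac{13+29L}{120}$\\
$\int w_l\Lambda$ & $-\frac1{12}+\frac L6-\frac{\pi^2}{72}$ & $-\frac{13+29L}{270}+\frac{\pi^2}{216}$\\
$\int hT_l$ & $\frac1{24}+\frac{5L}{12}-\frac{\pi^2}{72}-\frac\Theta8$ &
 $-\frac5{72}+\frac L8+\frac{\pi^2}{216}-\frac\Theta{48}$\\ \hline
$u_l$ & $\frac{1+2L}3$ & $\frac{2L-1}5$\\
$c_l$ & $\frac{2(1-L)}3$ & $\frac{2(2+L)}{15}$\\
$(u^2)_l$ & $\frac18+\frac{7\zeta(3)}{16}$ & $-\frac7{72}-\frac{4L}9+\frac{7\zeta(3)}{16}$\\
$(c^2)_l$ & $\frac12$ & $\frac5{18}-\frac{4L}9$\\
$K_l^+$ & $-\frac1{18}-\frac{4L}9+\frac{5\pi^2}{144}$ & $\frac5{108}-\frac{5L}{27}+\frac{\pi^2}{216}$\\
$K_l^-$ & $-\frac1{12}+\frac{2L}3+\frac{7\pi^2}{144}$ & $-\frac1{18}-\frac L9$\\
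$K_l^c$ & $\frac19+\frac{17L}9-\frac{7\pi^2}{144}-\frac\Theta2$ &
 $-\frac{13}{108}+\frac{29L}{54}-\frac{\pi^2}{216}-\frac\Theta{12}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the two-component gas, Table~\ref{tab} and Eqs.~(\ref{Landau}), (\ref{phis}) and
(\ref{phia}) give, through third order,
\begin{align}
F_0^s&=\lambda+\frac23(2+L)\lambda^2
+\Big[\frac{437}{360}+\frac{362L}{45}-\frac{13\pi^2}{36}+\frac{7\zeta(3)}{16}-2\Theta\Big]\lambda^3,
\label{F0s}\\
F_0^a&=-\lambda-\frac23(1-L)\lambda^2
+\Big[-\frac{197}{360}+\frac{58L}{45}+\frac{\pi^2}{36}-\frac{7\zeta(3)}{16}\Big]\lambda^3,
\label{F0a}\\
F_1^s&=\frac25(7L-1)\lambda^2
+\Big[-\frac{61}{72}+\frac{50L}{9}-\frac{\pi^2}{12}+\frac{21\zeta(3)}{16}-\Theta\Big]\lambda^3,
\label{F1s}\\
F_1^a&=-\frac25(2+L)\lambda^2
+\Big[-\frac{83}{72}+\frac{28L}{9}-\frac{\pi^2}{36}-\frac{21\zeta(3)}{16}\Big]\lambda^3 .
\label{F1a}
\end{align}
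The four brackets equal $1.9334$, $0.0944$, $2.8496$ and $-0.8482$. The lower orders are
those of Ref.~\cite{AK}.

For a potential of finite range, the effective range $r_e$ and the $p$-wave scattering
length $a_p$ also enter at order $k_F^3$. They do so through first-order vertices of
strength $2\pi a^2r_e$ and $4\pi a_p^3$, both quadratic in the relative momentum
\cite{HF,Platter}; hard spheres have $r_e=2a/3$ and $a_p=a$. Their direct and exchange
matrix elements add
\begin{equation}
\delta\phi^s=\frac{k_F^3t^2}{\pi}\big[(N-1)a^2r_e+2(N+1)a_p^3\big],\qquad
\delta\phi^a=\frac{k_F^3t^2}{\pi}\big[2a_p^3-a^2r_e\big],
\end{equation}
with $(t^2)_0=1/2$ and $(t^2)_1=-1/6$. Below we again set $r_e=a_p=0$.

The calculation can be tested against the ground-state energy, which we have not used
as input. A term $e\,\epsilon_F(k_Fa)^3$ in the energy per particle, with
$\epsilon_F=k_F^2/2m$, contributes $\frac{20}3e\,(k_Fa)^3$ to $\phi_0^s-\phi_1^s$.
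Equation~(\ref{phis}) and Table~\ref{tab} therefore give
$e=(N-1)[e_{\rm lad}+(N-3)e_{\rm ring}]$, with
\begin{equation}\label{energy}
e_{\rm lad}=\frac{124+632\ln2-19\pi^2-180\,\Theta}{90\pi^3},\qquad
e_{\rm ring}=\frac{17\pi^2+64\ln2-52}{90\pi^3}.
\end{equation}
Thus $\pi^3e_{\rm lad}/2=1.1716227$ and $\pi^4e_{\rm ring}/2=2.7950522$. Kaiser's
numerical integrations give $1.1716223$ and $2.7950523$ [Eq.~(1) of Ref.~\cite{Kaiser17}],
which differ from these only in the eighth figure. This comparison involves the difference
of the two columns for all five third-order entries of Table~\ref{tab}.

A rougher test involves a different combination. Inserting Eqs.~(\ref{phis}) and
(\ref{phia}) into the forward-scattering sum rule \cite{BaymPethick} gives
$\sum_l(2l+1)(K_l^c-K_l^+)=u_0+c_0=1$. The terms $l=0,1$ alone give $1.007$.

For the effective mass, the third-order term of $m/m^*$ is
\begin{align}
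&-(N-1)\Big[\frac{92L-11-\pi^2-18\Theta}{54}
-(N-3)\Big(\frac{7\zeta(3)}{16}+\frac{4L}{27}-\frac{\pi^2}{108}-\frac{17}{216}\Big)\Big]\lambda^3
\nonumber\\
&\qquad=-(N-1)\big[0.12678-0.11830\,(N-3)\big](k_Fa)^3 .
\end{align}
Equation~(32) of Ref.~\cite{Platter} has $0.15$ and $0.11$ in place of these two numbers.
Those estimates rest on the slope of a Monte Carlo self-energy at the Fermi surface; the
polynomial fits printed there give $0.137$ and $0.114$. The signs and approximate sizes
agree with ours, and the exact ladder coefficient is about $15\%$ below the quoted one.

In a harmonic trap, the LDA turns Eqs.~(\ref{F0s})--(\ref{F1a}) into spatial profiles
through $\lambda(r)=2a[3\pi^2n(r)]^{1/3}/\pi$. The density may be taken from experiment
or calculated to the same order. Integrating $d\mu/d\epsilon_F=1+\phi_0^s-\phi_1^s$ for
$N=2$, and setting $\mu(r)=\mu(0)(1-r^2/R_{\rm TF}^2)$ for a cloud of radius $R_{\rm TF}$,
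we find
\begin{equation}\label{trap}
\frac{r^2}{R_{\rm TF}^2}=1-\frac{W(\lambda(r))}{W(\lambda(0))},\qquad
W=\lambda^2+\frac23\lambda^3+\frac{11-2L}{15}\lambda^4
+\frac{2(44+142L-9\pi^2-45\Theta)}{135}\lambda^5 .
\end{equation}
This gives $F_l^{s,a}(r)$ in parametric form, with no adjustable constant, wherever the
temperature is well below the local Fermi temperature. The new terms are sizable. At
$k_Fa=0.5$ the cubic term of $F_1^s$ is $59\%$ of the quadratic one, which also suggests
that still higher orders matter for the mass at this coupling.

These results bear directly on the comparison of ferromagnetism with localization. For
$N=2$, the two factors in $\chi_{s0}/\chi_s=(m/m^*)(1+F_0^a)$ and their product are
\begin{align}
m/m^*&=1-0.5136\lambda^2-0.9499\lambda^3+\cdots,\nonumber\\
1+F_0^a&=1-\lambda-0.2046\lambda^2+0.0944\lambda^3+\cdots,\nonumber\\
\frac{\chi_{s0}}{\chi_s}&=1-\lambda-\frac{4(2+L)}{15}\lambda^2
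-\Big[\frac{43}{108}-\frac{10L}{27}-\frac{\pi^2}{18}+\frac{7\zeta(3)}8-\frac\Theta3\Big]\lambda^3
+\cdots,
\end{align}
where the last bracket equals $0.3419$. \textit{At third order the susceptibility is
enhanced by the growth of the mass, while the cubic term of $F_0^a$ acts against the Stoner
tendency.} A mass that rises faster than second-order theory predicts, together with an
$F_0^a$ that lags behind that theory, is thus already a property of the dilute gas. It
should not by itself be read as evidence of localization.

The expansion does not identify the eventual instability. The three cubic polynomials above
vanish at $k_Fa\approx1.36$, $1.42$ and $0.99$, respectively. Since the third quantity is the
product of the first two, this spread shows that the series cannot be trusted so far.
Experiments at such couplings are also limited by rapid pair formation \cite{Sanner}, so
comparisons are best made at moderate repulsion. The same coefficients describe weak
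attraction in the range $T_c\ll T\ll T_F$, where $T_c$ is exponentially small. They do not
address the pseudogap at unitarity.

In summary, we have carried the analytical Fermi liquid theory of the dilute gas from second
to third order, for all harmonics and any number of components. Projecting on Legendre
polynomials first reduces the two-loop quasiparticle interaction to single integrals, which
close under three recursions. Closed forms follow for the effective mass, the
compressibility, the spin susceptibility and the ground-state energy. With
Eq.~(\ref{trap}), they give parameter-free predictions for the local measurements proposed in
Ref.~\cite{ChienLevin}.

\end{document}
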